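\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The least even degree of an isochronous Hamiltonian center]{The least even degree of a planar polynomial Hamiltonian system with an isochronous center is fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarque and Villadelprat conjectured that a real planar polynomial Hamiltonian system of even degree has no isochronous center. This was known in degrees $2$ and $4$. We prove it in every even degree up to $12$, and we give an explicit counterexample of degree $14$. The construction yields counterexamples in every even degree $n\geq 14$ such that $n+1$ is not prime.
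\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and main results}

\section{The Jarque--Villadelprat conjecture}

A polynomial $H\in\R[x,y]$ defines the Hamiltonian vector field
\[
X_H=-H_y\,\partial_x+H_x\,\partial_y ,
\]
of degree $\deg H-1$. A center of $X_H$ is \emph{isochronous} if all nearby orbits have the same period. The following statement goes back to Jarque and Villadelprat \cite{JV}.

\medskip
\noindent\textbf{Conjecture.} \emph{If $X_H$ has even degree, it has no isochronous center.}
\medskip

Degree $2$ follows from the work of Loud \cite{Loud}, and degree $4$ is the main theorem of \cite{JV}. In higher degrees, partial results come from two kinds of methods.

The first kind is local and rests on normal forms. Chen, Romanovski and Zhang \cite{CRZ} treat the systems whose nonlinear terms all have even degree. Cresson and Palafox \cite{CP} use the correction of \'Ecalle and Vallet to prove nonisochronicity in arbitrary even degree, under sign or vanishing conditions on the resonant coefficients, or under restrictions on the degrees which occur.

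The second kind, introduced by Gavrilov \cite{Gav}, uses the complex level curves of $H$. Dong \cite{Dong} showed that isochronicity forces a linear factor of multiplicity at least $d/2$ in the leading form of $H$, where $d=\deg H$. The work closest to ours is that of Dong and Yang \cite{DY}. They express the period by residues at infinity, through the dual graph of the critical level, and they prove that this level has two conjugate components through the center. For odd $d$ they raise the multiplicity bound to $(d+3)/2$. We also mention that Christopher, Grau and Villadelprat proved the conjecture for Hamiltonians quadratic in one variable (see \cite[\S1]{DY}). None of these results settles a whole degree beyond $4$.

\section{Main results}

We determine the first degree in which the conjecture fails.

\begin{theorem}\label{main1}
A real planar polynomial Hamiltonian vector field of even degree $n\leq 12$ has no isochronous center.
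\end{theorem}

Up to degree $12$, the hypotheses of \cite{CP} can therefore all be removed. In degree $14$ they cannot.

\begin{theorem}\label{main2}
For an integer $l\geq1$, let
\[
K_l(x,y)=xy\Big[x^2\big(u^l-1\big)^2+\big(1+x-(2l+1)\,x\,u^l\big)^2\Big],\qquad u=x^3y .
\]
For every integer $k\geq 1$, the Hamiltonian $K_l(x,y+x^k)$ has degree $(2l+1)(k+3)$ and has an isochronous center of period $2\pi$.
\end{theorem}

For $l=1$ and $k=2$ we get
\[
H=xY\Big[(x^4Y-x)^2+(1+x-3x^4Y)^2\Big],\qquad Y=y+x^2 .
\]
The field $X_H$ has degree $14$, and $(1/2,\,31/4)$ is an isochronous center. Every odd composite number other than $9$ has the form $(2l+1)(k+3)$, so we obtain:

\begin{cor}
The least even degree of a real planar polynomial Hamiltonian system with an isochronous center is $14$. Such systems exist in every even degree $n\geq14$ for which $n+1$ is not prime.
\end{cor}

To prove Theorem \ref{main1}, we reduce to the case where the period is a rational multiple $j$ of $-2\pi$ times the imaginary part of a single residue. We then compute $j$ in two ways. At the energy of the center, $j$ is an electrical current in the graph of \cite{DY}, which gives $0<|j|<1$. At infinite energy, we find an integer $N$, read off from a Puiseux expansion, such that $Nj\in\Z$. This integrality is the main new ingredient. Together with an estimate on the real period annulus, it leads to a contradiction when $\deg H\leq13$.

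\section{Plan of the paper}

Part \ref{periods} relates the period to the monodromy of $H$. Part \ref{branches} describes the branches at infinity and proves the integrality property. Part \ref{proofs} contains the proofs of the two theorems, and Part \ref{conclusion} says what we leave undecided. Three technical lemmas are proved in the Appendix.

\part{Periods and monodromy}\label{periods}
\setcounter{section}{0}

\section{Admissible polynomials}

\begin{dfn}
A polynomial $H\in\R[x,y]$ is \emph{admissible} if:
\begin{itemize}
\item it has a nondegenerate local minimum at a point $O$, with $H(O)=0$, and the period $T(h)$ of the oval $H=h$ around $O$ is a polynomial in $h$;
\item its generic complex level curve is irreducible;
\item it is unbounded above and below on $\R^2$.
\end{itemize}
\end{dfn}

A real polynomial automorphism has constant Jacobian, so it preserves admissibility. The next lemma is proved in the Appendix.

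\begin{lem}\label{reduction}
If a Hamiltonian of odd degree $d$ has an isochronous center, there is an admissible polynomial of odd degree at most $d$.
\end{lem}

In Parts \ref{periods} and \ref{branches}, $H$ is admissible. Let $C_h=\{H=h\}\subset\C^2$. Outside finitely many values of $h$, these curves form a locally trivial family of punctured compact Riemann surfaces. We fix a small base value $h_*>0$, transcendental over the field generated by the coefficients of $H$. We write $C=C_{h_*}$, and $\widehat C$ for its compactification. Let $\delta\subset C$ be the oval around $O$.

The kernel $W$ of $H_1(C,\Q)\to H_1(\widehat C,\Q)$ is spanned by the small loops $\sigma_P$ around the punctures, with the single relation $\sum\sigma_P=0$. For $\theta\in H^1(C,\Q)$ we put $\dv\theta=\sum\theta(\sigma_P)\,P$.

The time form is $\omega=-dx/H_y=dy/H_x$. Its integral over a class of $H_1(C,\Q)$ is an analytic germ in $h$, the \emph{period} of the class. The period of $\delta$ is $T$. The classes whose period vanishes identically form a monodromy-invariant subspace $Z$.

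Let $M_0$ and $M_\infty$ be the monodromies around $h=0$ and $h=\infty$. We use three classical facts.

\begin{itemize}
\item[(F1)] The monodromy representation on $H_1(\widehat C,\Q)$ is semisimple \cite[Th.~4.2.6]{Del}.

\item[(F2)] $M_\infty-1$ is invertible on $H_1(\widehat C,\Q)$. Indeed, resolve the pencil $H=h$ by blow-ups at infinity. The fibre over $\infty$ lies in a tree of smooth rational curves, so its $H^1$ is zero. By the local invariant cycle theorem \cite{Cle}, this $H^1$ maps onto the $M_\infty$-invariant part of $H^1(\widehat C,\Q)$.

\item[(F3)] There are $r_0\geq1$, disjoint simple closed curves $\delta_1=\delta,\delta_2,\dots$ in $C$, and integers $l_i>0$ such that $\Delta=M_0^{r_0}-1$ is given on $H_1(C,\Q)$ by
\[
\Delta\gamma=\pm\sum_i l_i\langle\gamma,\delta_i\rangle\,\delta_i .
\]
If the two complex branches of $H=0$ at $O$ lie on the same irreducible component, then the two sides of $\delta$ lie in the same component of $C\setminus\bigcup\delta_i$. This is the Picard--Lefschetz formula for a semistable reduction of the punctured family which keeps the node $O$; see \cite[\S2.2]{DY}.
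\end{itemize}

\section{The monodromy at the center}

For constant $T$, the class $w$ below, its description by a graph, and the factorization are due to Dong and Yang \cite[Th.~1.2 and 1.6]{DY}. We give the proof, since we need the bound (3).

\begin{lem}\label{center}
There is a class $w=\sum w_P\sigma_P\in W$ such that:
\begin{enumerate}
\item $\delta-w\in Z$;
\item $\theta(\delta)=\theta(w)$ for every $\theta\in H^1(C,\Q)$ invariant under $M_0^{r_0}$;
\item $|w_P-w_Q|<1$ for all punctures $P,Q$.
\end{enumerate}
Moreover $H=Sf\bar f$, where $S\in\R[x,y]$, and $f\in\C[x,y]$ is irreducible, vanishes at $O$ and is not proportional to $\bar f$.
\end{lem}

\begin{proof}
Let $V$ be the span of the classes $M\delta-\delta$, for $M$ in the monodromy group. It is invariant, and $V\subset Z$ because $T$ is single-valued. Hats denote images in $H_1(\widehat C,\Q)$. As $(M_\infty-1)\widehat\delta\in\widehat V$, (F2) gives $\widehat\delta\in\widehat V$.

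We have $\langle\gamma,\Delta\gamma\rangle=\pm\sum l_i\langle\gamma,\delta_i\rangle^2$. So on $H_1(\widehat C,\Q)$ the kernel of $\Delta$ is the orthogonal of the $\widehat\delta_i$, and its image is their span. This image contains $\widehat\delta$. By (F1), $\widehat V$ has an invariant complement, whence $\widehat\delta\in\Delta\widehat V$. We can thus write $\delta=\Delta\gamma+w$ with $\gamma\in V$ and $w\in W$. This proves (1) and (2).

Consider the connected graph whose vertices are the components of $C\setminus\bigcup\delta_i$ and whose edges are the $\delta_i$, with resistances $l_i$. Send a unit electrical current from the vertex carrying $P$ to the vertex carrying $Q$. The relations among the $\delta_i$ and the loops around the punctures are generated by the boundaries of the components. By Kirchhoff's node law, there is therefore a class $\theta$ with $\dv\theta=P-Q$ whose value on each suitably oriented $\delta_i$ is the current through that edge. For any $\gamma$, the numbers $\langle\gamma,\delta_i\rangle$ form a cycle of the graph, so Kirchhoff's voltage law gives $\theta(\Delta\gamma)=0$. By (2), the current through $\delta$ is $\pm(w_P-w_Q)$.

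The curve $\delta$ does not separate $\widehat C$ (compare \cite[Th.~1.6]{Dong} and \cite[Prop.~1.7]{DY}). Otherwise complex conjugation would exchange the two sides, and $C$ would have no real point outside $\delta$. But $H$ takes values above and below $h_*$ on the exterior of the oval, which is connected.

Suppose that the current through $\delta$ is not zero. Take the set of vertices whose potential is at least that of the higher end of $\delta$. All edges leaving this set carry positive currents, of total at most $1$. The edge $\delta$ is one of them. It is not the only one, since it does not separate. This proves (3).

Finally, if the edge $\delta$ were a loop, it would never carry any current. Then $w=0$ and $T=0$, which is absurd. By (F3), the two branches at $O$ lie on different irreducible components. These branches are conjugate, and the factorization follows.
\end{proof}

\section{The monodromy at infinity}

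The monodromy group permutes the punctures. For an orbit $E$ of this action, let $R_E$ be the sum of the residues of $\omega$ on $C$ at the points of $E$. Complex conjugation permutes the orbits, and $R_{\bar E}=\overline{R_E}$.

\begin{dfn}
An orbit $E$ is \emph{active} if $R_E\notin\R$. Then $\bar E$ is active too, and $\bar E\neq E$.
\end{dfn}

The first assertion below is contained in \cite[Th.~1.1]{DY}.

\begin{lem}\label{infinity}
There is an active orbit. Suppose that the only active orbits are $\{P\}$ and $\{\bar P\}$, and put $j=w_P-w_{\bar P}$. Then $0<|j|<1$. If moreover some $M_\infty$-invariant class $\theta\in H^1(C,\Z)$ has $\dv\theta=N(P-\bar P)$, then $Nj\in\Z$.
\end{lem}

\begin{proof}
Let $v=\sum v_Q\sigma_Q\in W$ have a single-valued period. All its monodromy translates have the same period. Averaging them gives
\begin{equation}\label{average}
\operatorname{Re}\int_v\omega=-2\pi\sum_E v_E\operatorname{Im}R_E\qquad\text{at }h=h_*,
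\end{equation}
where $v_E$ is the mean of the $v_Q$ over $E$. For $v=w$ the left side is $T(h_*)\neq0$. So there is an active orbit, and $j\neq0$ under our hypothesis. Lemma \ref{center} gives $|j|<1$.

For $v\in Z\cap W$, formula (\ref{average}) gives $v_P=v_{\bar P}$, so $\theta(v)=0$. By (F2),
\[
Z=(M_\infty-1)Z+(Z\cap W).
\]
Hence $\theta$ vanishes on $Z$, and $Nj=\theta(w)=\theta(\delta)\in\Z$.
\end{proof}

\part{Branches at infinity}\label{branches}
\setcounter{section}{0}

\section{Clusters of roots}

We write
\[
H=p(x)\,y^b+(\text{lower powers of }y),\qquad a=\deg p .
\]
Since $H_{yy}(O)>0$, we have $b\geq2$. Let $x_0$ be a zero of $p$, or $\infty$, and let $t=x-x_0$, or $t=1/x$. For a Puiseux series $\varphi$ in $t$, let $\nu(\varphi)=-\operatorname{ord}_t\varphi$ be its pole order. The Galois group acts on Puiseux series by changing the determination of the roots of $t$.

We recall the Newton--Puiseux description of the roots of $H-h$. A disc $B=\{y:\nu(y-y_0)\leq k\}$, of \emph{radius} $k\in\Q$, is called a \emph{cluster} if
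\[
H(x,y_0+c\,t^{-k})=\Psi_B(c)+o(1)\qquad(t\to0)
\]
for a nonconstant polynomial $\Psi_B$. Each root $y_0$ of $H$ lies in exactly one cluster, because the pole order of the left side, for generic $c$, increases continuously and strictly with $k$. The clusters are disjoint. For every $h$, each root of $H-h$ lies in a cluster, and $B$ contains $\deg\Psi_B$ of them, corresponding to the solutions of $\Psi_B(c)=h$. If $y$ and $y'$ lie in two different clusters, $\nu(y-y')$ depends only on these clusters and exceeds both radii.

Let $y_1,\dots,y_b$ be the roots of $H-h_*$, and put $\kappa_{ii'}=\nu(y_i-y_{i'})$. By transcendence, $h_*$ is not a critical value of any $\Psi_B$. So if $y_1$ lies in a cluster $B$ of radius $k$, then
\[
\nu\big(H_y(x,y_1)\big)=-k,\qquad \kappa_{1i}=k\ \text{ if }y_i\in B,\ i\neq1,\qquad \kappa_{1i}>k\ \text{ if }y_i\notin B .
\]
If $x_0$ is a zero of $p$ of order $m$, the identity $H_y(x,y_1)=p\prod_{i\neq1}(y_1-y_i)$ gives
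\begin{equation}\label{order}
m=k+\sum_{i\neq1}\kappa_{1i}.
\end{equation}

The punctures of $C$ are the Galois classes of roots over $\infty$, and of unbounded roots over the zeros of $p$. As $h$ moves, each root stays in its cluster, and the solutions of $\Psi_B(c)=h$ are permuted transitively. Hence the roots belonging to an orbit of punctures are exactly those of one Galois class of clusters.

For finite $x_0$, the disc $\{\nu(y)\leq0\}$ lies in one cluster, which we call $B_0$. It is Galois-stable. If $x_0$ is real, $B_0$ is also stable under conjugation, so it does not belong to an active orbit.

\begin{lem}\label{active}
Let $B$ be a cluster of radius $k$ belonging to an active orbit, over a zero of $p$ of order $m$. Then $k\geq1$ and $m>b$. If $k=1$, then $B$ contains only one root.
\end{lem}

\begin{proof}
The form $\omega=-dt/H_y$ has a pole only if $k\geq1$. The number $-R_E$ is the coefficient of $t^{-1}$ in the sum of the $1/H_y(x,y_i)$ over the roots of the orbit. The sum over all $b$ roots is zero, so $B$ does not contain them all. Then (\ref{order}) gives $m>bk\geq b$. If $k=1$, each cluster of the orbit contributes $\sum 1/\Psi_B'(c)$, summed over the solutions of $\Psi_B(c)=h_*$. This sum is zero when $\deg\Psi_B\geq2$.
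\end{proof}

The next lemma is close in spirit to the description of pencil valuations by Favre and Jonsson \cite{FJ}. We prove it directly in the Appendix.

\begin{lem}\label{coordinates}
After a real polynomial automorphism which does not increase $\deg H$, every active orbit lies over a zero of $p$.
\end{lem}

\section{The fundamental lemma}

\begin{lem}[Fundamental Lemma]\label{fundamental}
Suppose that the only active orbits are $\{P\}$ and $\{\bar P\}$, and that they lie over a real zero of $p$. Let $y_1\in\C((t^{1/r}))$ be a root representing $P$, let $k$ be the radius of its cluster, and let $\kappa=\nu(y_1-\bar y_1)$. Assume that $\kappa_{1i}\geq\kappa$ for all $i\neq1$. Then the positive integer $N=r(\kappa-k)$ satisfies $Nj\in\Z$. In particular $N\geq2$.
\end{lem}

\begin{proof}
Put $t=\tau^r$ and $y=y_0(\tau)+Yt^{-\kappa}$, where $y_0$ is the sum of the terms of $y_1$ of pole order greater than $\kappa$. These terms are real. By (\ref{order}), the product $p\prod(y-y_i)$ has pole order $-m+\kappa+\sum_{i\neq1}\kappa_{1i}=\kappa-k$ in $t$, for generic $Y$. Hence
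\[
H=\tau^{-N}F(\tau,Y),\qquad F\in\R[\tau,Y].
\]
By the assumption on the $\kappa_{1i}$, the series $y_1$ and $\bar y_1$ give two distinct simple roots $c$ and $\bar c$ of $F(0,Y)$.

Choose a simple arc $A$ from $c$ to $\bar c$ which avoids the other roots of $F(0,Y)$. After an affine change of $Y$, holomorphic in $\tau$ and equal to the identity at $\tau=0$, we have $F=(Y-c)(Y-\bar c)\,G$. Here $G$ is holomorphic and nonzero on a simply connected neighbourhood of $\{0\}\times A$. Near this set we can use $\tau'=\tau G^{-1/N}$ and $Y$ as coordinates, and then
\[
H=(Y-c)(Y-\bar c)/\tau'^N .
\]
For large $|h|$, the set
\[
\{\,Y\in A,\quad h\,\tau'^N=(Y-c)(Y-\bar c)\,\}
\]
is the union of $N$ arcs of $C_h$ running from $P$ to $\bar P$. This union depends continuously on $h$ and returns to itself when $h$ turns around $\infty$. Intersection with it defines an integral $M_\infty$-invariant class with divisor $\pm N(P-\bar P)$. We conclude by Lemma \ref{infinity}.
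\end{proof}

\section{Hamiltonians of degree at most three in $y$}

Suppose that $b\leq3$. Since $H_{yy}(O)=2S(O)|f_y(O)|^2>0$, the factor $f$ of Lemma \ref{center} has degree one in $y$. Its root $\zeta=\alpha+\ii\beta$, with $\alpha,\beta\in\R(x)$, is regular and real at the abscissa of $O$. Thus $\beta$ vanishes there, and $\beta\not\equiv0$. We have
\[
H=p\,\big((y-\alpha)^2+\beta^2\big)\,(y-\rho)^{b-2},\qquad\rho\in\R(x).
\]
If $b=3$, put $g=\alpha-\rho$ and $\varepsilon=\beta/g$. Here $g\not\equiv0$, since otherwise $H$ would be monotone in $y$. If $b=2$, put $g=1$ and $\varepsilon=0$. In both cases
\begin{equation}\label{normal}
H(x,\alpha+\beta c)=L\,(1+\varepsilon c)(1+c^2),\qquad L=p\,g\,\beta^2 .
\end{equation}
The degree of a rational function will mean its pole order at $x=\infty$. The following lemma, proved in the Appendix, comes from the fact that the real period annulus must reach $x=\infty$.

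\begin{lem}\label{escape}
We have $\deg L=0$ and $\deg\beta\leq-2$, and $\varepsilon$ is bounded at $x=\infty$.
\end{lem}

\part{Proof of the main results}\label{proofs}
\setcounter{section}{0}

\section{Proof of Theorem \ref{main1}}

Suppose that the theorem is false. Lemma \ref{reduction} gives an admissible polynomial of odd degree $d\leq13$. Let $H$ be this polynomial in the coordinates of Lemma \ref{coordinates}. Then
\[
a+b\leq\deg H\leq13 .
\]
We call a zero of $p$ \emph{active} if an active orbit lies over it. There is at least one, and the conjugate of an active zero is active.

The degree of $H$ need not be odd. We use the parity of $d$ through the following remark.

\begin{itemize}
\item[$(*)$] If all the roots of $H$ over $x=\infty$ differ from one real polynomial in $x$ by $O(1)$, then $d=a\,d_1+b\,d_2$ for some integers $d_1,d_2\geq1$.
\end{itemize}
Indeed, after subtracting this polynomial from $y$, every monomial of $H$ divides $x^ay^b$. The original polynomial is obtained by replacing $x$ and $y$ with nonconstant polynomials, of degrees $d_1$ and $d_2$.

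\medskip
\noindent\textbf{Case 1: $b=2$.} By Lemma \ref{escape}, $a=-2\deg\beta$ is even, and $(*)$ applies to the roots $\alpha\pm\ii\beta$. So $d$ is even, a contradiction.

\medskip
\noindent\textbf{Case 2: $b\geq4$.} By Lemma \ref{active}, two active zeros would give $a+b\geq3b+2\geq14$. So there is only one, and it is real. Its order satisfies $b<m\leq13-b$, whence $b\leq6$. Let $E$ be an active orbit. The roots of $E$, of $\bar E$ and of $B_0$ are all different, so $E$ consists of one or two roots.

\smallskip
\emph{Suppose that $E$ consists of one root $y_1$.} Then $y_1$ is a Laurent series. So $k$ and $\kappa=\nu(y_1-\bar y_1)$ are integers, with $\kappa>k\geq1$.

The disc $D=\{\nu(y-y_1)<\kappa\}$ is disjoint from its conjugate. It is also disjoint from $B_0$: otherwise it would contain $B_0$, which is stable under conjugation. Hence $D$ contains at most $(b-1)/2$ roots, and so at most two. If it contains a second root $y_i$, this root is Galois-invariant too, and $\kappa_{1i}$ is an integer greater than $k$.

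Thus $\kappa_{1i}\geq2$ for all $i\neq1$, and (\ref{order}) gives $2b-1\leq m\leq 13-b$. This forces $b=4$. Then $y_1$ is the only root in $D$, and $k+3\kappa\leq m\leq9$. So $k=1$ and $\kappa=2$. At most three roots lie outside $B_0$, so $E$ and $\bar E$ are the only active orbits. The Fundamental Lemma applies with $N=1$, a contradiction.

\smallskip
\emph{Suppose that $E$ consists of two roots $y_1,y_2$.} Then $b\in\{5,6\}$ and $m\leq8$, and $E,\bar E$ are the only active orbits. Put $y_3=\bar y_1$ and $y_4=\bar y_2$, and let $y_5\in B_0$, so that $\kappa_{15}=\nu(y_1)$. As $y_1,y_2\in\C((t^{1/2}))$, the numbers $k,\kappa_{12},\dots,\kappa_{15}$ lie in $\frac12\Z$.

If $y_1$ and $y_2$ were in the same cluster, Lemma \ref{active} would give $k\geq\frac32$, and then $m\geq2\cdot\frac32+3\cdot2=9$. So they lie in two Galois-conjugate clusters, and $E$ is a single puncture. It follows that
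\[
\kappa_{12}\in\tfrac12+\Z,\qquad \kappa_{12}\leq\nu(y_1)=\kappa_{15},\qquad \kappa_{1i}\geq\tfrac32\quad(2\leq i\leq5).
\]
If $b=6$, then (\ref{order}) gives $m\geq8>13-b$. So $b=5$. If $\kappa_{12}\geq\frac52$, then $m\geq9$. So $\kappa_{12}=\kappa_{34}=\frac32$ and $k=1$. The ultrametric inequality gives $\kappa_{13}=\kappa_{14}$, whence
\[
m=\tfrac52+2\kappa_{13}+\nu(y_1).
\]
Therefore $\nu(y_1)\notin\Z$, and the leading terms of $y_1$ and $y_2$ are opposite. So $\nu(y_1)=\kappa_{12}=\frac32$, and all the $\kappa_{1i}$ equal $\frac32$. The Fundamental Lemma applies with $N=2(\frac32-1)=1$, a contradiction.

\medskip
\noindent\textbf{Case 3: $b=3$.} Now $a\leq10$, and the roots $\zeta,\bar\zeta,\rho$ of $H$ are rational functions. Every cluster contains one of them. So every cluster is Galois-stable, and $\kappa_{ii'}$ is an integer when $y_i$ and $y_{i'}$ lie in different clusters.

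By Gauss's lemma, at each finite point the orders of the poles of $\zeta,\bar\zeta,\rho$ add up to at most the order of $p$. Hence:
\begin{itemize}
\item[$(**)$] The order of a finite pole of $\beta$ is at most the order of $p$ at that point, and at most half of it if the point is real.
\end{itemize}
Let $q$ be the number of finite poles of $\beta$, with multiplicity, and let $e=-\deg\beta$. As $\beta$ has a finite zero, $e\leq q-1$. With Lemma \ref{escape} we get
\begin{equation}\label{count}
\deg g=2e-a,\qquad a\leq3e\leq3(q-1).
\end{equation}

\smallskip
\emph{There is only one active zero.} Consider a cluster of an active orbit. If it contains one root, then $m=k+\kappa_{12}+\kappa_{13}\geq1+2+2$. If it contains two roots $y_1,y_2$, then $k>1$ and $m=2k+\kappa_{13}>4$. So $m\geq5$. In both cases, $m=5$ implies that all $\kappa_{ii'}\leq2$, and hence $\nu(\beta)\leq2$. Two active zeros would thus give $a=10$ and $q\leq4$, contrary to (\ref{count}).

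\smallskip
The active zero is therefore real, and we place it at $x=0$. There are three clusters over it. The cluster $B_0$ contains $\rho$. The other two contain $\zeta$ and $\bar\zeta$, and give the only active orbits $\{P\}$ and $\{\bar P\}$. Put $\kappa=\nu(\beta)$ and $\kappa'=\nu(\zeta-\rho)=\nu(\bar\zeta-\rho)$. Then $\kappa'\geq\kappa$, so the Fundamental Lemma gives $N=\kappa-k\geq2$. Consequently
\begin{equation}\label{count2}
\kappa\geq3,\qquad m=k+\kappa+\kappa'\geq2\kappa+1,\qquad q\leq\kappa+a-m\leq a-\kappa-1\leq a-4 .
\end{equation}
By (\ref{count}) we have $a\leq3a-15$, so $a\in\{8,9,10\}$.

\smallskip
\emph{Suppose that $a=8$.} Then $q\geq4$, so $\kappa=3$ and $m=7$, and $\beta$ has a pole at the remaining zero of $p$. This zero is real and simple, contrary to $(**)$.

\smallskip
\emph{Suppose that $a=9$.} Then $e\leq4$ and $\deg g<0$. So $(*)$ applies, and $d=9d_1+3d_2$. No odd number up to $13$ has this form.

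\smallskip
\emph{Suppose that $a=10$.} Then $q\geq5$ and $\kappa\leq4$. If $\kappa=4$, then $m\geq9$, and $(**)$ gives $q=4$. So $\kappa=3$, $k=1$ and $N=2$, whence
\begin{equation}\label{half}
2j\in\Z .
\end{equation}
The polynomial $p/x^m$ has degree at most $3$, and $\beta$ has at least two poles, with multiplicity, among its zeros. By $(**)$, these poles are a pair $\xi,\bar\xi$ of nonreal simple zeros of $p$. We name them so that $\zeta$ has a simple pole at $\xi$. Then $\bar\zeta$ and $\rho$ are regular at $\xi$. Over $\xi$ there is exactly one puncture $Q$, and there $y-\zeta$ has a simple zero.

We compute the divisor on $\widehat C$ of
\[
z=\frac{(x-\xi)(y-\zeta)}{(x-\bar\xi)(y-\bar\zeta)} .
\]
The only finite poles of $\zeta$ are $0$ and $\xi$, so $z$ is a constant multiple of $f/\bar f$. As $Sf\bar f=h_*$ on $C$, the function $z$ has no zero or pole on $C$. At the punctures we find the following.
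\begin{itemize}
\item At $P$, the pole orders of $y-\zeta$ and $y-\bar\zeta$ are $1$ and $3$, so $z$ has a double zero.
\item At $Q$, $y-\bar\zeta$ has a simple pole, so $z$ has a triple zero.
\item At $\bar P$ and $\bar Q$, $z$ has poles of orders $2$ and $3$, by symmetry.
\item At the root in $B_0$ over $x=0$, both $y-\zeta$ and $y-\bar\zeta$ have pole order $\kappa'$.
\item At a puncture over a further zero of $p$, we have $y\to\infty$, while $\zeta$ and $\bar\zeta$ are regular.
\item Over $x=\infty$, we have $z\sim(c-\ii)/(c+\ii)$ with $c$ as in (\ref{normal}). As $L$ and $\varepsilon$ are bounded and $h_*\neq0$, $c$ does not tend to $\pm\ii$.
\end{itemize}
In the last three cases $z$ is finite and nonzero. So the class $\theta_z$ of $dz/(2\pi\ii z)$, which is monodromy-invariant, satisfies
\[
\dv\theta_z=2(P-\bar P)+3(Q-\bar Q).
\]
Moreover $\theta_z(\delta)=\pm2$, because $\operatorname{Re}f$ and $\operatorname{Im}f$ are real local coordinates at $O$.

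Next, join $0$ to $\xi$ by a path in the $x$-plane whose interior avoids the zeros of $p$, of $A_1=\zeta-\bar\zeta$ and of $A_2=\zeta-\rho$. With $\eta=y-\zeta$ we have $H=p\,\eta(\eta+A_1)(\eta+A_2)$. On the circle $|\eta|=R:=\frac12\min(|A_1|,|A_2|)$, this gives $|H|\geq\frac14|pA_1A_2|R$. The right side tends to $\infty$ at both ends of the path, so it has a positive lower bound along the path. By Rouch\'e's theorem, for all small $h$ the equation $H=h$ has a unique root with $|\eta|<R$.

These roots form an arc of $C_h$ from $P$ to $Q$, which is continuous and single-valued in $h$. For small $h$ it misses the oval, since the abscissa of $O$ is a zero of $A_1$. Intersection with this arc gives an $M_0$-invariant class $\theta_1$ with $\dv\theta_1=Q-P$ and $\theta_1(\delta)=0$. In the same way we get $\theta_2$, with $\dv\theta_2=\bar Q-\bar P$ and $\theta_2(\delta)=0$.

The class $\theta=\theta_z-3\theta_1+3\theta_2$ is $M_0$-invariant and has divisor $5(P-\bar P)$. By Lemma \ref{center},
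\[
5j=\theta(w)=\theta(\delta)=\pm2 .
\]
This contradicts (\ref{half}), and Theorem \ref{main1} is proved. \qed

\section{Proof of Theorem \ref{main2}}

The example comes from a reversible Hamiltonian and an area form which vanishes on a curve. A birational change of variables sends that curve to infinity. This last device was suggested by Alp\"oge's counterexample to the Jacobian conjecture in dimension three (see \cite{Gao}).

On $x\neq0$ we use the coordinates
\[
u=x^3y,\qquad v=\frac1x-\phi(u),\qquad\text{where }\ \phi(u)=(2l+1)u^l-1 .
\]
We have $du\wedge dv=x\,dx\wedge dy$. Therefore
\[
K_l=u\big[(u^l-1)^2+v^2\big],\qquad dx\wedge dy=\big(\phi(u)+v\big)\,du\wedge dv .
\]
The point $(x,y)=(1/(2l),\,8l^3)$ corresponds to $(u,v)=(1,0)$. Near it, put $X=\sqrt u\,(u^l-1)$ and $Y=\sqrt u\,v$. Then
\[
K_l=X^2+Y^2,\qquad 2\,dX\wedge dY=\phi(u)\,du\wedge dv .
\]
As $\phi(1)=2l>0$, the functions $X,Y$ are local coordinates, and the point is a center.

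For small $h>0$, let $U_h$ be the disc $K_l\leq h$ around it. This disc is symmetric under $v\mapsto-v$, so the integral of $v\,du\wedge dv$ over it is zero. Hence
\[
\int_{U_h}dx\wedge dy=\int_{U_h}\phi(u)\,du\wedge dv=2\int_{X^2+Y^2\leq h}dX\wedge dY=2\pi h .
\]
The period is the derivative of this area with respect to $h$, so it equals $2\pi$.

The map $(x,y)\mapsto(x,y+x^k)$ preserves area, so $K_l(x,y+x^k)$ also has an isochronous center of period $2\pi$. Every monomial of $K_l$ divides $(x^3y)^{2l+1}$, whose coefficient is $1+(2l+1)^2$. The degree of $K_l(x,y+x^k)$ is therefore $(2l+1)(k+3)$. \qed

\part{Conclusion and perspectives}\label{conclusion}
\setcounter{section}{0}

\section{The first counterexample}

The polynomial $K_1$ has $(a,b)=(9,3)$. In Case 3 above, this is the one possibility which was excluded only by the value of $d$. Over $x=0$ one finds $k=1$, $\kappa=4$ and $N=3$. The active residues are $(1\pm3\ii)/2$, so $|j|=2/3$, in agreement with the Fundamental Lemma.

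\section{The remaining degrees}

We do not determine the whole set of even degrees in which the conjecture holds. Our results say nothing about the degrees $n\geq16$ for which $n+1$ is prime, the first being $16$ and $18$. In these degrees the bound $a+b\leq n+1$ leaves room for several pairs of active orbits and for larger values of $N$, and the obstructions used here are not sufficient.

\appendix

\section{Technical results}

\subsection{Proof of Lemma \ref{reduction}}

Let $O$ be an isochronous center of period $T$, and let $A$ be the linear part of $X_H$ at $O$. The flow at time $T$ is the identity near $O$, so $e^{TA}=1$. If $\det A=0$, then $A$ is nilpotent, since it has trace zero, and so $A=0$. But a periodic orbit of a field with Lipschitz constant $\lambda$ has period at least $2\pi/\lambda$ \cite{Yor}, so the periods would tend to $\infty$ at $O$. Thus $O$ is a nondegenerate extremum of $H$.

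By Bertini's theorem, $H=\varphi\circ G$, where $\varphi$ is a polynomial in one variable and the generic level curve of $G$ is irreducible. The polynomial $G$ is unique up to an affine change of its values. We normalize it so that $G(O)=0$ and one coefficient of a nonconstant monomial equals $1$. Uniqueness then gives $\bar G=G$.

The degree of $G$ divides $d$, so it is odd, and $G$ is unbounded above and below. We have $\varphi'(0)\neq0$, because $O$ is an isolated complex critical point of $H$. So $O$ is a nondegenerate extremum of $G$. Since $X_H=\varphi'(G)X_G$, the period of the oval $G=h$ is $T|\varphi'(h)|$, which is a polynomial near $h=0$. Hence $G$ or $-G$ is admissible. \qed

\subsection{Proof of Lemma \ref{coordinates}}

We start from a polynomial $H$ whose degree $d_0$ is minimal among its transforms by real polynomial automorphisms, and we choose $h_*$ for it. The changes of variables below have coefficients algebraic over those of $H$, so $h_*$ remains transcendental.

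\smallskip
\emph{An inequality.} Suppose that, in some real coordinates, $\omega$ has a pole at a puncture over $x=\infty$, given by a root $y_1=cx^\mu+o(x^\mu)$ with $\mu\geq1$. We allow $c=0$. Give $x$ and $y$ the weights $1$ and $\mu$. Let $D$ be the weighted degree of $H$, let $H_\mu$ be its weighted leading form, and let $s$ be the multiplicity of $c$ as a root of $H_\mu(1,Y)$. Then $s$ is the number of roots $y_i$, including $y_1$, with $\nu(y_i-y_1)<\mu$. We have $D=a+s\mu+\sum_{\kappa_{1i}\geq\mu}\kappa_{1i}$, and so
\[
-k=\nu\big(H_y(x,y_1)\big)=a+\sum_{i\neq1}\kappa_{1i}\geq D-s\mu+(s-1)k .
\]
A pole of $dx/H_y$ means $k\geq-1$. Therefore
\begin{equation}\label{pole}
D\leq s(\mu+1).
\end{equation}
For $\mu=1$ this is the inequality of \cite{Dong}. It has two consequences.

\begin{itemize}
\item[(a)] If $\mu=1$, then $\deg H\leq2s$ and $c$ is real. Otherwise the leading form of $H$ would be a constant multiple of $|y-cx|^{2s}$, and $H$ would be bounded on one side.

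\item[(b)] If $\mu>1$ and $c\neq0$, then $H_\mu(1,Y)$ has degree at most $D/\mu<2s$. So $c$ is its only root of multiplicity $s$. Its roots are permuted by conjugation and by multiplication by $e^{2\pi\ii\mu}$. Hence $c$ is real and $\mu$ is an integer. Moreover $(y-cx^\mu)^s$ divides $H_\mu$, so $\deg H\geq\mu s$.
\end{itemize}

\smallskip
\emph{A bounded coordinate.} Let $P$ be a pole of $\omega$ in an active orbit. By (a), after a real linear change we have $x=o(y)$ at $P$. Suppose that $x$ is unbounded at $P$. Then (b) applies, with some $\mu,c,s$. Replace $y$ by $y-cx^\mu$, and repeat as long as $y/x$ is unbounded at $P$. The exponents are decreasing integers, so the process stops. A last linear step, using (a), gives real coordinates $(x,\tilde y)$ with $\tilde y=o(x)$ at $P$.

These steps do not change the differences of the roots, so the multiplicity never exceeds $s$. By minimality and (a), the degree $\tilde d$ of the new polynomial satisfies
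\[
d_0\leq\tilde d\leq2s\leq\mu s\leq d_0 .
\]
So $\tilde d=d_0=2s$, $\mu=2$, and $H_\mu$ is a constant multiple of $(y-cx^2)^s$. In particular $H$ contains the monomial $x^{d_0}$, and it has degree $d_0/2$ in $y$.

The coordinates $(x,\tilde y)$ are again of minimal degree. If $\tilde y$ were unbounded at $P$, the same argument, with the two variables exchanged, would show that the new polynomial contains $\tilde y^{d_0}$. But its degree in $\tilde y$ is $d_0/2$. So, after renaming the variables if necessary, we have coordinates of minimal degree in which $x$ is bounded at $P$.

\smallskip
\emph{Conclusion.} In these coordinates Lemma \ref{active} gives $a>b$. For every $\mu\geq1$ we then have $D\geq a+\mu b>b(\mu+1)$. As $s\leq b$, inequality (\ref{pole}) cannot hold. So $\omega$ has no pole over $x=\infty$. \qed

\subsection{Proof of Lemma \ref{escape}}

Let $U_h$ be the component of $\{H\leq h\}\subset\R^2$ containing $O$. Let $h_0$ be the supremum of the $h>0$ for which $U_h$ is compact and contains no other critical point. For $0<h<h_0$, the set $U_h$ is a disc on which $H\geq0$. It is bounded by an orbit whose period is $T(h)$, by analyticity. The union $U$ of these discs is a component of $\{H<h_0\}$. As $H$ takes negative values, $h_0$ is finite. So the periods in $U$ are bounded.

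\smallskip
\emph{The set $U$ is unbounded.} There is no critical point on $\partial U$. Indeed, orbits of bounded period passing close to such a point would stay close to it, and could not surround $O$. If $U$ were bounded, $U_{h_0}=\overline U$ would thus be compact with regular boundary. The same would hold for slightly larger $h$, contrary to the definition of $h_0$.

\smallskip
\emph{The vertical slices.} The projection of $U$ on the $x$-axis is an open interval $I$. For $x\in I$, the slice $J_x=\{y:(x,y)\in U\}$ is a union of components of $\{y:H(x,y)<h_0\}$. The polynomial $H(x,\cdot)$ is not constant, because the $U_h$ are compact. Since it has degree at most $3$ and is bounded on $J_x$, the slice is a single bounded interval.

The slices are locally uniformly bounded on $I$. Otherwise, passing to the limit, some $H(x,\cdot)$ with $x\in I$ would be bounded on a half-line.

\smallskip
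\emph{The ends of $I$.} Let $x\in I$ tend to an end $x_1$ of $I$, finite or infinite. By compactness of the $U_h$, the minimum $\lambda(x)$ of $H$ on $J_x$ tends to $h_0$. We use the variable $c$ of (\ref{normal}), and put $\psi(c)=(1+\varepsilon c)(1+c^2)$. We claim that, for $x$ close to $x_1$,
\begin{equation}\label{slice}
3\varepsilon^2<1,\qquad L>0,\qquad 1+\varepsilon c\geq\tfrac13\ \text{ on }J_x,\qquad \tfrac13L\leq\lambda\leq L .
\end{equation}
This is clear if $\varepsilon=0$. Otherwise $\psi$ has a local extremum in $J_x$, so $3\varepsilon^2<1$. Its two critical points satisfy
\[
\varepsilon c=\tfrac13\big(-1\pm\sqrt{1-3\varepsilon^2}\big)\in\big[-\tfrac23,0\big],
\]
and $\psi>0$ at both. As $H\geq0$ on $J_x$, we get $L>0$. On the half-line $\varepsilon c\leq-\frac23$, the function $\psi$ is monotone and tends to $-\infty$. The bounded interval $J_x$ therefore cannot meet this half-line. Finally the local minimum of $\psi$ lies between $\frac13$ and $\psi(0)=1$. This proves (\ref{slice}).

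It follows that the rational function $L$ has a finite positive limit at $x_1$, and that $\varepsilon$ is bounded there. Since $1+c^2\leq3h_0/L$ on $J_x$, the variable $c$ is uniformly bounded on the slices near $x_1$. On these slices, $|H_y|=|L\psi'(c)/\beta|$ is thus at most a constant times $1/|\beta|$. The periods $\oint|dx|/|H_y|$ are bounded, and the projections of the ovals exhaust $I$. Hence $|\beta|$ is integrable near $x_1$.

Suppose that $x_1$ is finite. Then $\beta$ is regular at $x_1$, and we claim that $\alpha$ is too. Otherwise $c=-\alpha/\beta\to\infty$ along $y=0$. As $H(x,0)$ is bounded, (\ref{normal}) forces $\varepsilon c\to-1$. Then
\[
H_y(x,0)=L\,(\varepsilon+2c+3\varepsilon c^2)/\beta\sim-Lc/\beta
\]
is unbounded, which is absurd. So the slices stay bounded near a finite end.

Since $U$ is unbounded, one end of $I$ is infinite. At this end $L$ has a finite nonzero limit, $\varepsilon$ is bounded and $\beta$ is integrable. These are the three assertions of the lemma. \qed

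\end{document}
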